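\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fy}{{\mathfrak y}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
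\newcommand{\ul}{\underline}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier coefficients of residual representations]
{On the theorems of Jiang and Liu on Fourier coefficients of
residual representations of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For three families of residual representations of $\Sp_{2n}$, Jiang and Liu
proved the nonvanishing of the Fourier coefficient predicted by the Arthur
parameter, the third family being subject to a hypothesis on its first member.
We give one short proof of the three theorems. A section supported on the open
Bruhat cell leaves a single summand in the relevant constant term. An
elementary lemma, consisting of one Fourier expansion and one conjugation,
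carries the nonvanishing from the Levi subgroup to the whole group. Together
with a parity argument, the same lemma raises the partition when this is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with adele ring $\BA$. We realize $G=\Sp_{2n}$ by
means of an antidiagonal symplectic form, so that the standard parabolic
subgroups are block upper triangular, and we put $\fg=\mathfrak{sp}_{2n}(F)$.
For an $F$-group $U$ we write $[U]=U(F)\bs U(\BA)$, and give this quotient
volume one if $U$ is unipotent. Fix a nontrivial character $\psi_F$ of
$F\bs\BA$.

In \cite{JL16}, Jiang and Liu studied the Fourier coefficients of the residual
representations of $G(\BA)$ obtained from a Speh representation and a generic
cuspidal representation. Their results confirm cases of a conjecture of Jiang
\cite{J14}, and the present paper gives a simpler proof of them. We begin with
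the conjecture, and then compare our argument with the earlier ones. The
theorems themselves are stated in Section 2.

\subsection{Arthur parameters and their partitions}
Arthur \cite{Ar13} divides the discrete spectrum of $G$ into packets indexed by
formal sums
\[
\psi=(\tau_1,b_1)\boxplus\cdots\boxplus(\tau_r,b_r),
\qquad \sum_i a_ib_i=2n+1 .
\]
Here the pairs are distinct, $\tau_i$ is a self-dual irreducible cuspidal
representation of $\GL_{a_i}(\BA)$, and the central characters satisfy
$\prod_i\omega_{\tau_i}^{b_i}=1$. Exactly one of $L(s,\tau_i,\Sym^2)$ and
$L(s,\tau_i,\wedge^2)$ has a pole at $s=1$. In the first case $\tau_i$ is of
orthogonal type and $b_i$ must be odd; in the second it is of symplectic type
and $b_i$ must be even.

Put $\ul p(\psi)=[(b_1)^{a_1}\cdots(b_r)^{a_r}]$. Its Barbasch--Vogan dual
\cite{BV85}, denoted here by $\eta(\psi)$, is obtained as follows: lower the
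smallest part by one, pass to the largest symplectic partition dominated by
the result (the collapse), and transpose. We list the parts of a partition in
any order and ignore parts equal to zero.

\subsection{Fourier coefficients and Jiang's conjecture}
Let $\fu\subset\fg$ be a subalgebra of nilpotent matrices, with unipotent group
$U$, and let $x\in\fg$ satisfy $\tr(x[\fu,\fu])=0$. Then
$\psi_x(u)=\psi_F(\tr(x\log u))$ is a character of $U(\BA)$ trivial on $U(F)$.
For a continuous function $\varphi$ on $U(F)\bs G(\BA)$, put
\begin{equation}\label{fc}
\varphi^{\fu,x}(g)=\int_{[U]}\varphi(ug)\psi_x(u)^{-1}\,du .
\end{equation}
We write $\varphi^{\fu,x}\neq0$ if this function of $g$ is not identically zero.

For an $\fsl_2$-triple $(e,h,f)$ in $\fg$, possibly zero, let $\fv(h)$ be the
sum of the eigenspaces of $\ad h$ with eigenvalue at least $2$. If $f$ has
Jordan type $\ul p$, we call $\varphi^{\fv(h),f}$ a \emph{Fourier coefficient
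attached to} $\ul p$. Up to conjugation by $G(F)$, which does not affect
vanishing, these are the coefficients of \cite[Section 2]{JL15} and \cite{JL16}.

\begin{conj}[{\cite[Conjecture 4.2, Part (3)]{J14}}]\label{conj}
Some representation in the discrete spectrum with parameter $\psi$ has a nonzero
Fourier coefficient attached to $\eta(\psi)$.
\end{conj}

\subsection{The purpose of this paper}
The parameters treated in \cite{JL16} are those with exactly one $b_i>1$. They
fall into three cases. The proofs given there combine explicit sequences of
root exchanges, induction on the length of the Speh representation, and
automorphic descent to metaplectic groups. They also require the vanishing of
larger Fourier coefficients, the square-integrability of the descents, the
irreducibility of auxiliary residual representations, and the theorem of
\cite{JL15} on special expansions.

Later work offers a shorter route to statements of this kind. One finds a
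nonzero coefficient of a constant term, applies the theorem of Gomez,
Gourevitch and Sahi \cite[Theorem C]{GGS17}, and, if necessary, raises the orbit
by the theorem of Jiang, Liu and Savin \cite{JLS16}. Arguments along these
lines, for other groups, appear in \cite{JLX20}, \cite{LX21} and \cite{Y26}. We
follow this outline but quote neither theorem, since each of the three stages
has a short direct proof.

\begin{enumerate}
\item We compute the constant term only for sections supported on the open
Bruhat cell. This classical device removes all the other cells, so no induction
formula or analysis of exponents is needed. It also shows that the required
vector on the Levi subgroup occurs.

\item We use the path $h+tZ$, an idea due to \cite{GGS17}. There, two maximal
isotropic subalgebras are attached to each critical value of $t$, and the
corresponding coefficients are compared by an integral transform. We follow
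only the subalgebra of degrees greater than $1$, and let $t$ decrease. One
Fourier expansion and the injectivity of $\ad f$ in positive degree then suffice.

\item The parity argument which raises the orbit is that of \cite{JLS16}, whose
basic idea goes back to \cite{GRS03} and \cite{JL15}. The lemma from the second
stage replaces the additional Heisenberg group used in \cite{JLS16} to reach
the larger orbit.
\end{enumerate}

The statements proved in the last two stages are thus special cases of known
theorems, and the gain lies in the proofs. We use no result of \cite{JL16}.
Beyond the facts that enter the definition of the residual representations, we
quote only standard properties of Eisenstein series, Whittaker coefficients,
$L$-functions and the Weil representation. They are stated where they are used.

Section 2 states the theorems and reduces them to three steps. Section 3
contains the lemma, and Sections 4, 5 and 6 carry out the steps.

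\section{The Main Results}

In each case below, $b\geq1$ and $\tau$ is cuspidal on $\GL_a(\BA)$. We specify
an integer $c$, a point $s_0$, and an isobaric representation $\pi$ of
$\GL_{2m+1}(\BA)$, with $n=ac+m$. Let $\sigma$ be an irreducible generic
cuspidal representation of $\Sp_{2m}(\BA)$ which transfers to $\pi$; it exists
by \cite[Theorem 3.1]{GRS11}. Let $\Delta(\tau,c)$ be the Speh representation of
$\GL_{ac}(\BA)$. By \cite{JLZ13}, the Eisenstein series on $G(\BA)$ induced from
$\Delta(\tau,c)|\det|^s\otimes\sigma$ have at most a simple pole at $s_0$. Their
residues form the representation $\CE=\CE_{\Delta(\tau,c)\otimes\sigma}$, which,
when nonzero, is square-integrable with parameter $\psi$.

\subsection{Case I}
Let $\psi=(\tau,2b+1)\boxplus(\tau_2,1)\boxplus\cdots\boxplus(\tau_r,1)$, where
no $\tau_i$ is isomorphic to $\tau$. Take
\[
\pi=\tau\boxplus\tau_2\boxplus\cdots\boxplus\tau_r,\qquad c=b,\qquad
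s_0=\tfrac{b+1}2 .
\]

\begin{thm}[{\cite[Theorem 2.1]{JL16}}]\label{main1}
In Case I, some Fourier coefficient attached to $\eta(\psi)$ is nonzero on
$\CE_{\Delta(\tau,b)\otimes\sigma}$.
\end{thm}

\subsection{Case II}
Let $\psi=(\tau,2b+1)\boxplus(\tau,1)\boxplus(\tau_3,1)\boxplus\cdots
\boxplus(\tau_r,1)$. Take
\[
\pi=\tau_3\boxplus\cdots\boxplus\tau_r,\qquad c=b+1,\qquad s_0=\tfrac b2 .
\]

\begin{thm}[{\cite[Theorem 2.5]{JL16}}]\label{main2}
In Case II, some Fourier coefficient attached to $\eta(\psi)$ is nonzero on
$\CE_{\Delta(\tau,b+1)\otimes\sigma}$.
\end{thm}

In Cases I and II, $\tau$ is of orthogonal type and
$\ul p(\psi)=[(2b+1)^a(1)^{2l+1-a}]$, where $l=n-ab$. Lowering and collapsing
give $[(2b+1)^{a-1}(2b)]$ if $a=2l+1$, $[(2b+1)^a(1)^{2l-a}]$ if $a$ is even,
and $[(2b+1)^{a-1}(2b)(2)(1)^{2l-a-1}]$ otherwise. Transposing, we get
\begin{equation}\label{eta}
\eta(\psi)=
\begin{cases}
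[(2l)(a)^{2b}] & \text{if $a$ is even or $a=2l+1$},\\
[(2l)(a+1)(a)^{2b-2}(a-1)] & \text{if $a$ is odd and $a<2l$}.
\end{cases}
\end{equation}

\subsection{Case III}
Let $\psi=(\tau,2b)\boxplus(\tau_2,1)\boxplus\cdots\boxplus(\tau_r,1)$, so that
$\tau$ is of symplectic type and $a$ is even. Take
\[
\pi=\tau_2\boxplus\cdots\boxplus\tau_r,\qquad c=b,\qquad s_0=\tfrac b2 .
\]
Here $\eta(\psi)=[(2b)^a(1)^{2m}]^t=[(2m+a)(a)^{2b-1}]$.

\begin{thm}[{\cite[Theorem 2.7]{JL16}}]\label{main3}
In Case III, suppose that some Fourier coefficient attached to $[(2m+a)(a)]$ is
nonzero on $\CE_{\tau\otimes\sigma}$. Then, for every $b\geq1$, some Fourier
coefficient attached to $\eta(\psi)$ is nonzero on
$\CE_{\Delta(\tau,b)\otimes\sigma}$.
\end{thm}

The same hypothesis is made in \cite{JL16}, together with the conditions
$L(\frac12,\tau\times\sigma)\neq0$ and $m>0$. We shall not need these two
conditions separately.

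\subsection{Reduction to three steps}
Define an integer $d$, and a partition $\ul q$ of $2l=2n-2ad$, by the following
table.
\[
\begin{array}{c|ccc}
\text{Case} & d & 2l & \ul q\\ \hline
\text{I} & c=b & 2m & [(2l)]\\
\text{II} & c-1=b & 2m+2a & [(2l)]\\
\text{III} & c-1=b-1 & 2m+2a & [(2m+a)(a)]
\end{array}
\]
For $b=1$ the conclusion of Theorem \ref{main3} is its hypothesis, so we assume
$d\geq1$. Let $R=MN$ be the standard parabolic subgroup with
$M=\GL_a^d\times\Sp_{2l}$. Let $\fm\subset\fg$ be the Lie algebra of $M$, and
let $\varphi_R$ denote the constant term of $\varphi$ along $R$. Write $\ol\CE$
for the closure of $\CE$ under uniform convergence on compact sets. In the
second and third steps, $\varphi$ is any continuous function on $[G]$.

\smallskip
\textbf{Step (1).} There are $\varphi\in\ol\CE$ and an $\fsl_2$-triple $(e,h,f)$
in $\fm$ such that $f$ has Jordan type $[\ul q\,(a)^{2d}]$ on $F^{2n}$ and
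\begin{equation}\label{levi}
(\varphi_R)^{\fv(h)\cap\fm,\,f}\neq0 .
\end{equation}

\textbf{Step (2).} For every $\fsl_2$-triple in $\fm$, condition \eqref{levi}
implies $\varphi^{\fv(h),f}\neq0$.

\smallskip
\textbf{Step (3).} Let $a$ be odd and $a<2l$. If $\varphi$ has a nonzero Fourier
coefficient attached to $[(2l)(a)^{2b}]$, then it has one attached to
$[(2l)(a+1)(a)^{2b-2}(a-1)]$.

\begin{proof}[Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}]
Steps (1) and (2) give $\varphi\in\ol\CE$ with a nonzero Fourier coefficient
attached to $[\ul q\,(a)^{2d}]$. This partition is $\eta(\psi)$ except in the
second line of \eqref{eta}, and there Step (3) produces $\eta(\psi)$. Since
\eqref{fc} is an integral over a compact set, a coefficient which is nonzero on
$\ol\CE$ is nonzero on $\CE$.
\end{proof}

\section{A basic lemma}

Let $\varphi$ be continuous on $[G]$, let $\fu$ and $x$ be as in \eqref{fc}, and
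let $\fc$ be a subspace with $[\fu,\fu]\subset\fc\subset\fu$. For fixed $g$, the
function $u\mapsto\varphi^{\fc,x}(ug)\psi_x(u)^{-1}$ is continuous on the
compact abelian group $[U/\exp\fc]$. Its Fourier coefficients are the numbers
$\varphi^{\fu,x'}(g)$ with $x'\in x+\fc^\perp$, where $\perp$ refers to the
trace form. Hence
\begin{equation}\label{expand}
\varphi^{\fc,x}\neq0\quad\Longleftrightarrow\quad
\varphi^{\fu,x'}\neq0\ \text{ for some } x'\in x+\fc^\perp .
\end{equation}

Now let $(e,h,f)$ be an $\fsl_2$-triple. Let $Z\in\fg$ commute with it and be
diagonalizable with integer eigenvalues. Denote by $\fg_{i,j}$ the subspace on
which $\ad h=i$ and $\ad Z=j$. Thus $f\in\fg_{-2,0}$, the trace form pairs
$\fg_{i,j}$ perfectly with $\fg_{-i,-j}$, and $\fsl_2$-theory shows that
\begin{equation}\label{inj}
\ad f\text{ is injective on }\bigoplus_{i>0,\ j}\fg_{i,j}.
\end{equation}
For a real number $t$, give $\fg_{i,j}$ the \emph{degree} $i+tj$, and put
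\[
\fv_t=\bigoplus_{i+tj>1}\fg_{i,j},\qquad \fw_t=\bigoplus_{i+tj=1}\fg_{i,j}.
\]
Then $\fv_0=\fv(h)$. Every subspace between $\fv_t$ and $\fv_t+\fw_t$ is a
subalgebra of nilpotent matrices whose commutators lie in $\fv_t$.

The following is a one-directional form of the root exchange of
\cite[Lemma 7.1]{GRS11}; compare \cite[Section 3]{GGKPS22}.

\begin{lem}\label{basic}
Fix $t$, and let $x\in\fg$ differ from $f$ by terms of degree greater than $-2$.
Let $\fy\subset\fw_t$ be a subspace with $\tr(f[\fy,\fy])=0$, and let $\fy^f$ be
the centralizer of $f$ in $\fy$. Then
\[
\varphi^{\fv_t+\fy^f,\,x}\neq0\quad\Longrightarrow\quad
\varphi^{\fv_t+\fy,\,x}\neq0 .
\]
\end{lem}

\begin{proof}
Put $\fu=\fv_t+\fy$ and $\fc=\fv_t+\fy^f$. The form $\tr(x\,\cdot)$ vanishes in
degrees greater than $2$ and agrees with $\tr(f\,\cdot)$ in degree $2$. So it
vanishes on $[\fu,\fu]$, and \eqref{expand} gives $x'\in x+\fc^\perp$ with
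$\varphi^{\fu,x'}\neq0$.

For $X\in\fw_t$ and $Y\in\fy$ we have $\tr(f[X,Y])=\tr(X[Y,f])$, which vanishes
for all $X$ exactly when $Y\in\fy^f$. Every linear form on
$\fu/\fc=\fy/\fy^f$ is therefore $Y\mapsto\tr(f[X,Y])$ for some $X\in\fw_t$.
Choose $X$ which represents $\tr((x'-x)\,\cdot)$. Then $\gamma=\exp X\in G(F)$
normalizes $\fu$, and, by degrees,
\[
\tr(x\Ad(\gamma)Y)=\tr(xY)+\tr(f[X,Y])=\tr(x'Y)\qquad(Y\in\fu).
\]
The substitution $u\mapsto\gamma u\gamma^{-1}$ in \eqref{fc} now gives
$\varphi^{\fu,x}(\gamma g)=\varphi^{\fu,x'}(g)$.
\end{proof}

\section{Proof of Step (1)}

\subsection{Standard facts}
Let $S$ be a finite set of places, containing the archimedean ones, outside
which all the data are unramified. We use the following three facts.

\smallskip
\textbf{(a)} For self-dual cuspidal $\tau'$, the function
$L^S(z,\tau\times\tau')$ is holomorphic and nonzero at every real $z\geq1$,
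except for a simple pole at $z=1$ when $\tau'\cong\tau$ (\cite{JS81},
\cite{Sh81}). Hence $L^S(z,\tau\times\sigma)=L^S(z,\tau\times\pi)$ is holomorphic
and nonzero at real $z\geq1$, except for a simple pole at $z=1$ in Case I. The
Euler product $L^S(z,\tau,\wedge^2)$ converges absolutely near every real
$z\geq2$, because the Satake parameters of $\tau$ are bounded by
$q_v^{1/2-\epsilon}$ for a fixed $\epsilon>0$ (\cite{LRS99}).

\smallskip
\textbf{(b)} For $\lambda\in\BC^c$, let $E(\phi,\lambda)$ be the Eisenstein series
attached to a section $\phi_\lambda$ of the normalized induced representation
\[
I(\lambda)=\Ind\bigl(\tau|\det|^{\lambda_1}\otimes\cdots\otimes
\tau|\det|^{\lambda_c}\otimes\sigma\bigr).
\]
Put $D(\lambda)=\prod_{i<c}(\lambda_i-\lambda_{i+1}-1)$ and
$\lambda(s)=(s+\frac{c-1}2,s+\frac{c-3}2,\dots,s-\frac{c-1}2)$. The Speh
representation is generated by the multi-residues along the factors of $D$
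(\cite{MW89}). By summation in stages, the restriction of
$D(\lambda)E(\phi,\lambda)$ to the line $\lambda(s)$ is therefore an Eisenstein
series induced from $\Delta(\tau,c)|\det|^s\otimes\sigma$. So if we write
\[
\Res\Psi=\lim_{s\to s_0}(s-s_0)\,(D\Psi)(\lambda(s)),
\]
then $\Res E(\phi,\cdot)\in\CE$ for $K$-finite sections, $K$ being the standard
maximal compact subgroup. The Eisenstein series extends to all smooth sections
as a meromorphic family of continuous operators (\cite{La08}). By density,
$\Res E(\phi,\cdot)\in\ol\CE$ for every smooth holomorphic section.

\smallskip
\textbf{(c)} Let $E'(\xi',z)$ be the Eisenstein series on $\Sp_{2m+2a}(\BA)$
attached to a factorizable flat section $\xi'$ of
$I'(z)=\Ind(\tau|\det|^z\otimes\sigma)$. It is holomorphic at $z=0$
(\cite[IV.1.11]{MW95}). For a suitable generic character, its Whittaker
coefficient at the identity is
\[
\frac{\prod_{v\in S}W_v(\xi'_v,z)}
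{L^S(1+z,\tau\times\sigma)\,L^S(1+2z,\tau,\wedge^2)},
\]
where the Jacquet integrals $W_v$ are entire and are nonzero at $z=0$ for
suitable $\xi'_v$ (\cite[Chapter 3 and Section 7.1]{Sh10}).

\subsection{The choice of a section}
We first choose a factorizable vector $\xi'$ and an automorphic form $\varphi'$
on $\Sp_{2l}(\BA)$ which has a nonzero Fourier coefficient attached to $\ul q$.
In Case I take $\varphi'=\xi'\in\sigma$, using that $\sigma$ is generic. In Case
II take $\varphi'=E'(\xi',0)$. This is possible by (c): the denominator is
finite at $z=0$, since $\tau$ does not occur in $\pi$ and is of orthogonal type.
In Case III the hypothesis allows us to take for $\varphi'$ the residue of
$E'(\xi',z)$ at $z=\frac12$.

By induction in stages, $I(\lambda)=\Ind_R^G\Pi_\lambda$, where
\[
\Pi_\lambda=\tau|\det|^{\lambda_1}\otimes\cdots\otimes\tau|\det|^{\lambda_d}
\otimes I'(\lambda_c).
\]
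In Case I, here and below, $I'(\lambda_c)$ stands for $\sigma$ and
$E'(\xi',\lambda_c)$ for $\xi'$. We map $\Pi_\lambda$ to automorphic forms on
$M(\BA)$ by applying $E'$ in the last factor, and let $\ev_\lambda$ denote the
value of the resulting form at the identity. Fix a nonzero factorizable
$\xi_0\in\tau$ and put $\xi=\xi_0^{\otimes d}\otimes\xi'=\otimes_v\xi_v$.
Enlarge $S$ so that $\xi_v$ is the distinguished spherical vector for
$v\notin S$.

Let $w\in G(F)$ be a Weyl element which carries $N$ to the opposite unipotent
radical and acts on $M$ by
$(g_1,\dots,g_d,g')\mapsto(g_1^*,\dots,g_d^*,g')$, where $g_i^*$ is the inverse
transpose of $g_i$ about the antidiagonal. The cell $RwN=RwR$ is open in $G$.
Factor the measure on $N(\BA)$ so that the integral points have volume one
outside $S$. For $v\in S$, choose $\chi_v\in C_c^\infty(N(F_v))$ of integral one,
and let $\phi_{v,\lambda}$ be the section supported on this cell with
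\[
\phi_{v,\lambda}(wu)=\chi_v(u)\xi_v\qquad(u\in N(F_v)).
\]
It is smooth and is entire in $\lambda$. For $v\notin S$ take the spherical
section with value $\xi_v$ at the identity, and put
$\phi_\lambda=\otimes_v\phi_{v,\lambda}$.

In the region of absolute convergence, the Gindikin--Karpelevich formula
(\cite[Chapter 4]{Sh10}) gives
$\int_{N(\BA)}\phi_\lambda(wu)\,du=\kappa(\lambda)\xi$, where
\begin{align*}
\kappa(\lambda)={}&\prod_{1\leq i<j\leq c}
Q(\lambda_i-\lambda_j,\tau\times\tau)\,Q(\lambda_i+\lambda_j,\tau\times\tau)\\
&\times\prod_{i=1}^dQ(\lambda_i,\tau\times\sigma)\,Q(2\lambda_i,\tau,\wedge^2)
\end{align*}
and $Q(z,\cdot)=L^S(z,\cdot)/L^S(z+1,\cdot)$.

\subsection{The constant term}
In the same region,
\[
E(\phi,\lambda)(p)=\sum_{\gamma\in R(F)\bs G(F)}\ev_\lambda\phi_\lambda(\gamma p).
\]
If $p\in R(\BA)$, the support condition at any one place of $S$ leaves only the
terms $\gamma\in wN(F)$. For $g=(g_1,\dots,g_d,g')\in M(\BA)$ we therefore get
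\begin{equation}\label{ct}
\begin{split}
E(\phi,\lambda)_R(g)&=\int_{N(\BA)}\ev_\lambda\phi_\lambda(wug)\,du\\
&=\kappa(\lambda)\,\delta_R(g)^{1/2}\,
\ev_\lambda\bigl(\Pi_\lambda(wgw^{-1})\xi\bigr)\\
&=\kappa(\lambda)\,\delta_R(g)^{1/2}\,E'(\xi',\lambda_c)(g')
\prod_{i=1}^d|\det g_i|^{-\lambda_i}\xi_0(g_i^*).
\end{split}
\end{equation}
The equality of the two ends continues meromorphically in $\lambda$.

In the three cases, the point $\lambda^0=\lambda(s_0)$ is
\[
(b,\dots,2,1),\qquad(b,\dots,1,0),\qquad
(b-\tfrac12,\dots,\tfrac32,\tfrac12).
\]
At this point every argument in $\kappa$ is at least $1$, and those of the
exterior square are at least $2$. The simple poles along
$\lambda_i-\lambda_{i+1}=1$ are cancelled by $D$. By (a), up to a factor which is
holomorphic and nonzero at $\lambda^0$, the function $D\kappa$ is respectively
\[
\frac1{\lambda_c-1},\qquad\frac1{\lambda_{c-1}+\lambda_c-1},\qquad 1 .
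\]
On the line $\lambda(s)$ the two denominators are $s-s_0$ and $2(s-s_0)$, while
in Case III we have $\lambda_c-\frac12=s-s_0$. So in each case
$\Res\bigl(\kappa(\lambda)E'(\xi',\lambda_c)\bigr)=C\varphi'$ with $C\neq0$. By
\eqref{ct}, the form $\varphi=\Res E(\phi,\cdot)\in\ol\CE$ satisfies
\[
\varphi_R(g)=C\,\delta_R(g)^{1/2}\,\varphi'(g')
\prod_{i=1}^d|\det g_i|^{-\lambda^0_i}\xi_0(g_i^*)\qquad(g\in M(\BA)).
\]

A nonzero cusp form on $\GL_a(\BA)$ has a nonzero Whittaker coefficient
(\cite{Sl74}). Hence \eqref{levi} holds for the sum of a principal triple in
each factor $\mathfrak{gl}_a$ and a triple of type $\ul q$ whose coefficient is
nonzero on $\varphi'$. Each factor $\mathfrak{gl}_a$ contributes two Jordan
blocks of size $a$ on $F^{2n}$. This proves Step (1).

\section{Proof of Step (2)}

We use the notation of Section 3 with
\[
Z=\diag(dI_a,\dots,2I_a,I_a,0_{2l},-I_a,-2I_a,\dots,-dI_a).
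\]
The spaces $\fg_{i,j}$ with $j=0$ span $\fm$, and those with $j>0$ span the Lie
algebra of $N$. Let
\[
T=\{t\geq0:\varphi^{\fv_t,f}\neq0\}.
\]
For large $t$ we have $\fv_t=(\fv(h)\cap\fm)+\operatorname{Lie}N$, so $t\in T$ by
\eqref{levi}. We must show that $0\in T$.

Let $t=\inf T$. For $t'\in T$ close enough to $t$ we have
$\fv_t\subset\fv_{t'}\subset\fv_t+\fw_t$, so $t\in T$ by \eqref{expand}. Suppose
that $t>0$. For small $\epsilon>0$,
\[
\fv_{t-\epsilon}=\fv_t+\fy,\qquad\text{where}\quad
\fy=\bigoplus_{i+tj=1,\ j<0}\fg_{i,j}.
\]
The eigenvalues of $\ad Z$ on $[\fy,\fy]$ are negative, so $\tr(f[\fy,\fy])=0$.
Every summand of $\fy$ has $i=1-tj>0$, so $\fy^f=0$ by \eqref{inj}. Lemma
\ref{basic}, with $x=f$, gives $t-\epsilon\in T$, a contradiction. Hence $t=0$,
and Step (2) is proved.

\section{Proof of Step (3)}

Suppose that $\varphi^{\fv(h),f}\neq0$ for a triple $(e,h,f)$ of type
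$[(2l)(a)^{2b}]$. Write $V_k$ for the irreducible $\fsl_2$-module of dimension
$k$. Since $a$ is odd, $V_a$ is orthogonal and its multiplicity space in
$F^{2n}$ is symplectic. A nondegenerate plane in that space gives an orthogonal
decomposition
\[
F^{2n}=(V_a\otimes F^2)\oplus V',\qquad V'\cong V_{2l}\oplus V_a^{\oplus(2b-2)} .
\]
Let $H=\SL_2\subset G$ act on the factor $F^2$, and let $(e',h',f')$ be its
standard triple. It commutes with $(e,h,f)$, and we use the notation of Section
3 with $Z=h'$. From $\fg\cong\Sym^2F^{2n}$ we see that $|j|\leq2$ and that
\[
\bigoplus_i\fg_{i,\pm1}\cong V_a\otimes V',\qquad
\bigoplus_i\fg_{i,\pm2}\cong\Sym^2V_a\cong
V_{2a-1}\oplus V_{2a-5}\oplus\cdots\oplus V_1 .
\]
As $a<2l$, the number $1-k$ is a weight of $V_{2l}$ for every weight $k$ of
$V_a$. Consequently
\begin{equation}\label{weights}
\dim\fg_{1,1}=a,\qquad \fg_{i,\pm2}=0\ \text{ for odd }i,\qquad
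(\fg_{0,2})^f=Fe' .
\end{equation}

\subsection{The parity argument}
Put $\fc=\fv_0+\fg_{1,1}$ and $\Phi=\varphi^{\fc,f}$. By \eqref{inj} and Lemma
\ref{basic}, with $t=0$ and $\fy=\fg_{1,1}$, there is $g_0$ with
$\Phi(g_0)\neq0$. We claim that
\begin{equation}\label{alpha}
\varphi^{\fc+Fe',\,f+\alpha f'}\neq0\quad\text{for some }\alpha\in F^* .
\end{equation}
The element $e'$ normalizes $\fc$ and commutes with $f$, while $f'\in\fc^\perp$
and $\tr(f'e')\neq0$. So the functions in \eqref{alpha}, for $\alpha\in F$, are
the Fourier coefficients of $\Phi$ along $U'=\exp(Fe')$. If the claim fails,
$\Phi$ is left invariant under $U'(\BA)$. Assume that this is so.

By \eqref{inj}, the space $\CW=\fg_{1,1}\oplus\fg_{1,-1}$ is symplectic for the
form $\tr(f[X,Y])$. The group $\CH=\exp(\CW+\fv_0)$ maps $H$-equivariantly onto
its Heisenberg group by $\exp(X+Y)\mapsto(X,\tr(fY))$, for $X\in\CW$ and
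$Y\in\fv_0$. As a symplectic $H$-module, $\CW$ is the tensor product of $F^2$
with a quadratic space of dimension $a$.

We recall the following facts from \cite{We64}. The metaplectic double cover
$\wt H(\BA)$ splits over $H(F)$ and $U'(\BA)$, but not over $H(F_v)$ for a finite
place $v$. The Weil representation $\omega$ of $\CH(\BA)\rtimes\wt H(\BA)$ acts
on Schwartz functions $\beta$ on $\fg_{1,-1}(\BA)$, and it is genuine because
$a$ is odd. Evaluation at $0$ is invariant under $U'(\BA)$, and transforms by
$\psi_f$ under $\CH^+(\BA)$, where $\CH^+=\exp\fc$. Moreover
$(\omega(\exp y)\beta)(0)=\beta(y)$. The theta series
$\theta_\beta(\cdot)=\sum_{y\in\fg_{1,-1}}(\omega(\cdot)\beta)(y)$ is left
invariant under $\CH(F)\rtimes H(F)$.

For $\wt g\in\wt H(\BA)$ with image $g\in H(\BA)$, unfolding the theta series
gives
\begin{align*}
J(\wt g)&:=\int_{[\CH]}\varphi(ugg_0)\,\ol{\theta_\beta(u\wt g)}\,du\\
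&\phantom{:}=\int_{\CH^+(\BA)\bs\CH(\BA)}\Phi(ugg_0)\,
\ol{(\omega(u\wt g)\beta)(0)}\,du .
\end{align*}
We choose $\beta$ so that $J(1)=\int\Phi(\exp(y)g_0)\ol{\beta(y)}\,dy\neq0$. By
the first expression, $J$ is genuine and left invariant under $H(F)$. By the
second, it is left invariant under $U'(\BA)$: both factors of the integrand are
so, and conjugation by $U'$ is trivial on $\CH^+\bs\CH$. For a finite place $v$,
the elements of $\wt H(F_v)$ which fix $J$ on the left thus include $U'(F_v)$
and its conjugate by the Weyl element of $H(F)$. So they form a subgroup which
maps onto $H(F_v)$. The map is injective, since $J$ is nonzero and genuine. This
splits the cover over $H(F_v)$, a contradiction, and \eqref{alpha} follows.

\subsection{The larger orbit}
Put $x=f+\alpha f'$. For $j=-2,-1,0,1,2$, the least value of $i$ allowed in
$\fv_t$, with $i$ even when $j=\pm2$ by \eqref{weights}, is
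\[
(2,2,2,2,2),\qquad(4,2,2,1,2),\qquad(4,3,2,1,0)
\]
for $t=0,\frac12,1$ respectively. Hence
\[
\fc=\fv_{1/2}+\fg_{2,-2},\qquad\fv_{1/2}+\fg_{0,2}=\fv_1+\fg_{2,-1}.
\]
By \eqref{alpha}, the first identity and \eqref{expand}, we have
$\varphi^{\fv_{1/2}+Fe',\,x}\neq0$. Apply Lemma \ref{basic} with $t=\frac12$ and
$\fy=\fg_{0,2}$. This is allowed because $f'$ has degree $-1$, $\fy$ is abelian,
and $\fy^f=Fe'$. We obtain $\varphi^{\fv_{1/2}+\fg_{0,2},\,x}\neq0$. The second
identity and \eqref{expand} then give $\varphi^{\fv_1,x}\neq0$.

Finally, $(e+\alpha^{-1}e',h+h',x)$ is an $\fsl_2$-triple with
$\fv(h+h')=\fv_1$. Since $V_a\otimes V_2\cong V_{a+1}\oplus V_{a-1}$, the Jordan
type of $x$ is $[(2l)(a+1)(a)^{2b-2}(a-1)]$. This proves Step (3), and with it
the three theorems.

\end{document}
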